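# The Codimension Formula for Toric Residues

Claude

*Autonomous unpublished manuscript*

Let $X$ be a complete toric variety of dimension $n\ge1$ over $\mathbf C$, with homogeneous coordinate ring $S$ and anticanonical class $\beta_0$. Call a sequence $f=(f_0,\dots,f_n)$, $f_j\in S_{\alpha_j}$, *admissible* if its members have no common zero on $X$. Such a sequence has a toric residue

$$\operatorname{Res}:(S/I)_\rho\longrightarrow\mathbf C,\qquad I=\langle f_0,\dots,f_n\rangle,\quad \rho=\alpha_0+\cdots+\alpha_n-\beta_0.\tag{1}$$

When the $\alpha_j$ all equal one ample class, Cox [C, Theorem 5.1] proved that (1) is an isomorphism and evaluated it on the toric Jacobian. Our subject is the isomorphism, which was extended in [CCD] to different ample classes on a simplicial $X$.

Suppose that the $\alpha_j$ are only nef, with polytopes $\Delta_j$. For $J\subset E=\{0,\dots,n\}$, put

$$\Delta_J=\sum_{j\in J}\Delta_j,\qquad d(J)=\dim\Delta_J-|J|.$$

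The family of polytopes is *essential* if $d(J)\ge0$ for all $J\ne E$. Call $J$ *thin* if $\dim\Delta_J<n$, and *tight* if it is thin and $d(J)=0$. Let $l^*$ count lattice points in the relative interior. In particular, $\emptyset$ is tight and $l^*(\Delta_\emptyset)=1$.

By [KS], the map (1) is nonzero exactly for essential families. Cox and Dickenstein [CD] asked for the dimension of $(S/I)_\rho$, and for essential families they proved

$$\sum_{T\text{ tight},\ |T|\le1}l^*(\Delta_T)\ \le\ \dim(S/I)_\rho\ \le\ \sum_{T\text{ tight}}l^*(\Delta_T).\tag{2}$$

They showed that the upper bound is attained under further hypotheses, which hold if $n=2$ or if every $\Delta_j$ has dimension $n$. They also stated, without proof, a formula for certain systems with $\dim\Delta_j\in\{1,n-1,n\}$. An algorithmic approach to these theorems was the subject of the talk [DDS], whose results we have not been able to compare with ours.

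We prove the following two statements for arbitrary nef classes.

**Isomorphism Criterion.** *For any admissible $f$, the map (1) is an isomorphism if and only if the family is essential and every nonempty tight subfamily has mixed volume one.*

**Codimension Formula.** *Let $\delta(J)$ be the minimum of $d(T)$ over all thin $T\supset J$, with $\delta(J)=\infty$ if there is none, and set*

$$c=\sum_{\delta(J)=0}(-1)^{d(J)}\,l^*(\Delta_J).\tag{3}$$

*Then $\dim(S/I)_\rho\ge c$ for all $f$, with equality on an explicit dense open set. For an essential family, the sum runs over the subsets of tight sets, and equality holds for all admissible $f$ outside a set of codimension at least two.*

One would like equality for every admissible $f$. For essential families, we prove this when $n\le3$ and disprove it for each $n\ge4$. In the counterexamples, $c=2$ but the dimension is arbitrarily large along a set of codimension two. So no formula in the polytopes alone can cover all admissible $f$. These examples also show that a hypothesis which was expected in [CD] to be unnecessary cannot be removed.

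We collect the results we need in §1. In §2, we identify the dual of $(S/I)_\rho$ with the cohomology of a subcomplex of the Koszul complex, and §3 gives the combinatorics that controls this subcomplex. The Codimension Formula is proved in §4, in every degree $\rho+\gamma$ with $\gamma$ nef, and the Isomorphism Criterion in §5. Special sequences $f$ are studied in §6.

## §1. Nef Classes and Their Polytopes

By a *nef class* we mean the class $\alpha$ of a Cartier divisor whose line bundle is globally generated. It has a lattice polytope $\Delta\subset M_{\mathbf R}$, which we translate so that it contains $0$. Then $S_\alpha$ is the space of Laurent polynomials supported in $\Delta$, and $S_{\alpha-\beta_0}$ is the space of those supported in the interior of $\Delta$ in $M_{\mathbf R}$.

We have $H^q(X,\mathcal O_X(\alpha))=0$ for $q>0$ by [CLS, Theorem 9.2.3]. By [BB, Theorem 2.5],

$$\dim H^q(X,\mathcal O_X(-\alpha))=\begin{cases}l^*(\Delta)&q=\dim\Delta,\\0&\text{otherwise.}\end{cases}\tag{4}$$

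Serre duality gives an isomorphism $H^n(X,\mathcal O_X(-\alpha))^*\simeq S_{\alpha-\beta_0}$, compatible with multiplication by sections (see [CLS, §9.2]).

Suppose that $d(T)=0$. We write $\operatorname{MV}(T)$ for the mixed volume of the $\Delta_j$, $j\in T$, with respect to the lattice points in their span. It is normalized to be the intersection number of the corresponding nef classes, and $\operatorname{MV}(\emptyset)=1$. It is a positive integer when $d(J)\ge0$ for all $J\subset T$. Moreover,

$$\operatorname{MV}(T)=\sum_{J\subset T}(-1)^{d(J)}\,l^*(\Delta_J)\tag{5}$$

(see [K1] or [N, Corollary 3.2]). In an essential family, positivity shows that any $n$ of the $f_j$ have a common zero on $X$. Hence no member of an admissible sequence is zero in this case.

Two further results will be used in §5.

**Theorem 1.1** ([KS, Theorem 3.2]). *For admissible $f$, the map (1) is nonzero if and only if the family is essential.*

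In [KS], the residue is regarded as a function of the coefficients of $f$. This function is regular on the admissible set, since the Čech cocycle defining it varies algebraically. So the statement holds at each admissible $f$.

**Theorem 1.2** ([N, Theorem 2.2], based on [EG]). *If $k\ge1$ lattice polytopes in $\mathbf R^k$ have mixed volume one, then their Minkowski sum has no interior lattice point.*

## §2. Subcomplexes of the Koszul Complex

Fix one more nef class $\gamma$, with polytope $Q$. From here through the proof of Theorem 4.1, we put

$$\alpha_J=\gamma+\sum_{j\in J}\alpha_j,\qquad \Delta_J=Q+\sum_{j\in J}\Delta_j,$$

and define $d$, thin sets, $\delta$ and $c$ using these $\Delta_J$. The word "essential" keeps its original meaning. The introduction describes the case $\gamma=0$.

Let $\mathcal K$ be the Koszul complex of $f$, twisted by $\mathcal O_X(-\gamma)$:

$$\mathcal K^{-p}=\bigoplus_{|J|=p}\mathcal O_X(-\alpha_J).$$

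The differential maps the summand $J$ to the summand $J-\{j\}$ by $\pm f_j$. If $f$ is admissible, then $\mathcal K$ is exact. The idea of combining this exactness with (4) comes from [CD]. We will apply (4) to subcomplexes of $\mathcal K$.

Call a collection $\mathcal A$ of subsets of $E$ *closed* if it contains all subsets of each of its members. The summands indexed by a closed $\mathcal A$ form a subcomplex $\mathcal K(\mathcal A)$, which is zero if $\mathcal A$ is empty. When $\mathcal A$ consists of all subsets of $J$, we write $\mathcal K_J$. This is the twisted Koszul complex of the $f_j$ with $j\in J$. We write $H^k$ for hypercohomology on $X$, and $\chi$ for its Euler characteristic.

**Lemma 2.1.** *Let $\mathcal A'\subset\mathcal A$ be closed, and let $\mathcal C=\mathcal K(\mathcal A)/\mathcal K(\mathcal A')$. Then*

$$\dim H^k(\mathcal C)\le\sum_{J\in\mathcal A-\mathcal A',\ d(J)=k}l^*(\Delta_J),\qquad \chi(\mathcal C)=\sum_{J\in\mathcal A-\mathcal A'}(-1)^{d(J)}\,l^*(\Delta_J).$$

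**Proof.** Adjoin the members of $\mathcal A-\mathcal A'$ to $\mathcal A'$ one at a time, in order of increasing size. This filters $\mathcal C$ by subcomplexes. The quotient belonging to $J$ is $\mathcal O_X(-\alpha_J)$, placed in degree $-|J|$. By (4), its hypercohomology lies in degree $d(J)$ and has dimension $l^*(\Delta_J)$. Both assertions follow from the long exact sequences. ∎

The closed collections that matter most are

$$\mathcal A_0=\{J:\delta(J)\le0\},\qquad \mathcal A_{-1}=\{J:\delta(J)\le-1\}.$$

**Proposition 2.2.** *For every admissible $f$, there is a natural isomorphism*

$$(S/I)_{\rho+\gamma}^{\,*}\simeq H^0(\mathcal K(\mathcal A_0)).$$

**Proof.** Let $\mathcal N$ be the closed collection of thin sets. Every $J\in\mathcal N-\mathcal A_0$ has $d(J)\ge\delta(J)\ge1$. By Lemma 2.1, $\mathcal K(\mathcal N)/\mathcal K(\mathcal A_0)$ has no cohomology in degrees $-1$ and $0$. Together with the exactness of $\mathcal K$, this gives

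$$H^0(\mathcal K(\mathcal A_0))\simeq H^0(\mathcal K(\mathcal N))\simeq H^{-1}(\mathcal K/\mathcal K(\mathcal N)).$$

By (4), $\mathcal O_X(-\alpha_J)$ has cohomology only in degree $n$ if $J$ is not thin, and none in degree $n$ if $J$ is thin. So the hypercohomology spectral sequence of $\mathcal K/\mathcal K(\mathcal N)$ has a single row, and the last group above is the kernel of

$$H^n(X,\mathcal O_X(-\alpha_E))\longrightarrow\bigoplus_{j}H^n(X,\mathcal O_X(-\alpha_{E-\{j\}})).$$

The Serre dual of this map is $(\pm f_j):\bigoplus_jS_{\rho+\gamma-\alpha_j}\to S_{\rho+\gamma}$, whose cokernel is $(S/I)_{\rho+\gamma}$. ∎

Next we bound the cohomology of $\mathcal K_J$. Let $X_J$ be the projective toric variety of $\Delta_J$, so that $\dim X_J=\dim\Delta_J$. There is a surjective toric morphism $\pi:X\to X_J$ under which $\alpha_J$ is the pullback of an ample line bundle $\mathcal L$ (see [CLS, §6.2]). The classes $\gamma$ and $\alpha_j$, $j\in J$, are pullbacks of nef classes on $X_J$ with the same polytopes, and hence with the same sections. We can therefore define

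$$Z_J=\{x\in X_J: f_j(x)=0\text{ for all }j\in J\}.$$

We use the convention $\dim\emptyset=-\infty$.

**Proposition 2.3.** *For every $f$, we have $H^k(\mathcal K_J)=0$ when $k>\dim Z_J$.*

**Proof.** For $m\gg0$, Serre vanishing and the Leray spectral sequence give

$$H^0(X_J,R^q\pi_*\mathcal O_X\otimes\mathcal L^m)=H^q(X,\mathcal O_X(m\alpha_J)).$$

The right side vanishes for $q>0$. For $q=0$ it equals $H^0(X_J,\mathcal L^m)$, since both spaces have the lattice points of $m\Delta_J$ as a basis. Hence $R\pi_*\mathcal O_X=\mathcal O_{X_J}$.

By the projection formula, $H^k(\mathcal K_J)$ can be computed from the corresponding Koszul complex on $X_J$. The cohomology sheaves $\mathcal H^q$ of that complex vanish for $q>0$ and are supported on $Z_J$. Thus $H^p(X_J,\mathcal H^q)=0$ whenever $p+q>\dim Z_J$. ∎

Let $\mathcal P=\prod_jS_{\alpha_j}$ be the space of all sequences $f$, and let $\mathcal B_J\subset\mathcal P$ be the set where $\dim Z_J>d(J)$.

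**Lemma 2.4.** *The set $\mathcal B_J$ is a proper closed subset of $\mathcal P$. If the family is essential and $J\ne E$, its codimension is at least two.*

**Proof.** Let $W=\{(f,x)\in\mathcal P\times X_J:x\in Z_J\}$. By global generation, $W$ is a vector bundle over $X_J$. It is therefore irreducible, of dimension $\dim\mathcal P+d(J)$. The projection $W\to\mathcal P$ is proper with fibers $Z_J$, so $\mathcal B_J$ is closed. Comparing dimensions shows that $\mathcal B_J\ne\mathcal P$.

If the family is essential and $J\ne E$, then $W\to\mathcal P$ is onto by §1. The preimage of $\mathcal B_J$ is then a proper closed subset of $W$. This gives $\dim\mathcal B_J+d(J)+1\le\dim W-1$, as required. ∎

Since $d(E)<0$, the admissible sequences form the dense open set $\mathcal P-\mathcal B_E$.

## §3. Intersections of Maximal Sets

The function $d$ is submodular:

$$d(J\cap T)+d(J\cup T)\le d(J)+d(T).\tag{6}$$

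Indeed, if $L_J$ is the span of $\Delta_J$, then $L_{J\cup T}=L_J+L_T$ and $L_{J\cap T}\subset L_J\cap L_T$. This inequality is a standard tool for sparse systems (see [St] and [K2]). Because we have exactly $n+1$ polytopes, it has the following consequence.

**Lemma 3.1.** *Let $J$ be an intersection of $p\ge1$ maximal members of $\mathcal A_\epsilon$, where $\epsilon\in\{0,-1\}$. Then $d(J)\le p-1$ if $\epsilon=0$, and $d(J)\le-1$ if $\epsilon=-1$.*

**Proof.** Let $T$ be maximal in $\mathcal A_\epsilon$. It lies in a thin set $T'$ with $d(T')\le\epsilon$. Since $T'\in\mathcal A_\epsilon$, we have $T=T'$, so $d(T)\le\epsilon$. We claim that for every $U\subset E$,

$$d(U\cap T)\le d(U)+\epsilon+1.$$

This is clear if $U\subset T$. Otherwise, $U\cup T\notin\mathcal A_\epsilon$ by maximality. If $U\cup T$ is thin, it follows that $d(U\cup T)>\epsilon\ge-1$. If it is not thin, then $d(U\cup T)=n-|U\cup T|\ge-1$. In both cases, the claim follows from (6).

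Induction on $p$ now gives $d(J)\le\epsilon+(p-1)(\epsilon+1)$. ∎

The number $p-1$ is also the shift in degree that occurs in the Mayer–Vietoris resolution.

**Lemma 3.2.** *Let $\mathcal A$ be closed, and fix $k\in\mathbf Z$. Suppose that for every $p\ge1$, we have $H^{k+p-1}(\mathcal K_J)=0$ whenever $J$ is an intersection of $p$ distinct maximal members of $\mathcal A$. Then $H^k(\mathcal K(\mathcal A))=0$.*

**Proof.** Let $T_1,\dots,T_r$ be the maximal members. Alternating sums of inclusions give a sequence of complexes

$$0\to\mathcal K_{T_1\cap\cdots\cap T_r}\to\cdots\to\bigoplus_{a<b}\mathcal K_{T_a\cap T_b}\to\bigoplus_a\mathcal K_{T_a}\to\mathcal K(\mathcal A)\to0.$$

The part belonging to a given $U\in\mathcal A$ is $\mathcal O_X(-\alpha_U)$ tensored with the augmented chain complex of the nonempty simplex on $\{a:U\subset T_a\}$. So the sequence is exact. In the resulting spectral sequence, the terms that contribute to $H^k(\mathcal K(\mathcal A))$ are the groups assumed to vanish. ∎

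## §4. The Codimension Formula

Let $\mathcal J$ consist of the intersections of one or more maximal members of $\mathcal A_0$, together with the intersections of one or more maximal members of $\mathcal A_{-1}$. Here is our main theorem.

**Theorem 4.1.** *Let $X$ be a complete toric variety of dimension $n$, let $\alpha_0,\dots,\alpha_n$ and $\gamma$ be nef classes, and define $c$ by (3).*

*(i) For every $f\in\mathcal P$, we have $\dim(S/I)_{\rho+\gamma}\ge c$.*

*(ii) Equality holds if $f$ is admissible and*

$$\dim Z_J\le d(J)\quad\text{for all }J\in\mathcal J.\tag{7}$$

*(iii) Condition (7) fails only on a proper closed subset of $\mathcal P$. For an essential family, this subset has codimension at least two.*

**Proof.** We start with (ii). If $J$ is an intersection of maximal members of $\mathcal A_{-1}$, then $d(J)<0$ by Lemma 3.1. Thus $Z_J$ is empty by (7), and $\mathcal K_J$ has no cohomology by Proposition 2.3. By Lemma 3.2, $\mathcal K(\mathcal A_{-1})$ has no cohomology either. Hence, for all $k$,

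$$H^k(\mathcal K(\mathcal A_0))\simeq H^k(\mathcal K(\mathcal A_0)/\mathcal K(\mathcal A_{-1})).$$

The members of $\mathcal A_0-\mathcal A_{-1}$ are the sets with $\delta(J)=0$, and they satisfy $d(J)\ge0$. By Lemma 2.1, the groups above vanish for $k<0$ and have Euler characteristic $c$.

Now let $k>0$, and let $J$ be an intersection of $p$ maximal members of $\mathcal A_0$. By (7) and Lemma 3.1,

$$\dim Z_J\le d(J)\le p-1<k+p-1.$$

Proposition 2.3 gives $H^{k+p-1}(\mathcal K_J)=0$, so $H^k(\mathcal K(\mathcal A_0))=0$ by Lemma 3.2. Therefore $\dim H^0(\mathcal K(\mathcal A_0))=c$, and (ii) follows from Proposition 2.2.

Part (iii) follows from Lemma 2.4, since members of $\mathcal J$ are thin and $E$ is not thin for an essential family.

Finally, $(S/I)_{\rho+\gamma}$ is the cokernel of a matrix whose entries are linear in $f$. The set where its dimension is less than $c$ is therefore open in $\mathcal P$. By (ii) and (iii), this set misses a dense subset, so it is empty. This proves (i). ∎

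For the rest of the paper, $\gamma=0$. If the family is essential, then $\mathcal A_{-1}$ is empty and $\mathcal A_0$ consists of the subsets of tight sets. Thus (7) concerns only the intersections of maximal tight sets. In this case, Lemma 2.1 and Proposition 2.2 give the following for every admissible $f$, whether or not (7) holds:

$$\dim(S/I)_\rho=c+\sum_{k\ge1}(-1)^{k-1}\dim H^k(\mathcal K(\mathcal A_0)).\tag{8}$$

If, in addition, the maximal tight sets $T_1,\dots,T_r$ are pairwise disjoint, then (5) gives

$$c=1+\sum_{a=1}^r(\operatorname{MV}(T_a)-1).\tag{9}$$

For an example where they overlap, take $n=4$ and

$$\Delta_0=3\operatorname{conv}(0,e_1,e_2),\quad \Delta_1=\Delta_2=\operatorname{conv}(0,e_1,e_2,e_3),\quad \Delta_3=\Delta_4=\operatorname{conv}(0,e_1,e_2,e_4).$$

The maximal tight sets are $\{0,1,2\}$ and $\{0,3,4\}$, and each has $l^*=3$. The only other nonzero terms of (3) come from $\emptyset$ and $\{0\}$. Thus $c=1-1+3+3=6$, whereas the bounds in (2) are $1$ and $7$.

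For a family that is not essential, take $n=2$, let $\Delta_0$ and $\Delta_1$ be horizontal segments, and let $\Delta_2$ be a vertical segment of length $m$. The only set with $\delta(J)=0$ is $\{2\}$, so $c=m-1$.

## §5. The Isomorphism Criterion

Although (7) is a condition on $f$, Theorem 4.1 decides whether (1) is an isomorphism for every admissible $f$.

**Theorem 5.1.** *Let $\alpha_0,\dots,\alpha_n$ be nef classes on a complete toric variety, and let $f$ be admissible. The following are equivalent.*

*(i) The map $\operatorname{Res}:(S/I)_\rho\to\mathbf C$ is an isomorphism.*

*(ii) The family is essential and $c=1$.*

*(iii) The family is essential and $\operatorname{MV}(T)=1$ for every tight $T$.*

*(iv) The family is essential and $l^*(\Delta_T)=0$ for every nonempty tight $T$.*

**Proof.** By Theorem 1.1, we may assume that the family is essential. Then $\operatorname{Res}\ne0$, so (i) says that $\dim(S/I)_\rho=1$. We first show that

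$$c\ge\operatorname{MV}(T)\ge1\quad\text{for every tight }T.\tag{10}$$

This concerns only the polytopes, so to prove it we may form $\mathcal K$ from a sequence lying outside all the $\mathcal B_J$. Since $d\ge0$ on $\mathcal A_0$, Lemma 2.1 gives $H^{-1}(\mathcal K(\mathcal A_0)/\mathcal K_T)=0$. Hence $H^0(\mathcal K_T)$ injects into $H^0(\mathcal K(\mathcal A_0))$, which has dimension $c$.

The complex $\mathcal K_T$ has no negative cohomology by Lemma 2.1, and no positive cohomology by Proposition 2.3. So $\dim H^0(\mathcal K_T)=\chi(\mathcal K_T)=\operatorname{MV}(T)$ by (5). This number is positive because the family is essential, which proves (10).

Now return to the given $f$. If (i) holds, then $c\le1$ by Theorem 4.1(i), and (ii) follows from (10) with $T=\emptyset$. Next, (ii) implies (iii) by (10), and (iii) implies (iv) by Theorem 1.2. Finally, if (iv) holds, then $\emptyset$ is the only member of $\mathcal A_0$ with $d=0$ and $l^*\ne0$. Lemma 2.1 and Proposition 2.2 give $\dim(S/I)_\rho\le1$, and (i) follows. ∎

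The implication from (iv) to (i) already follows from [CD] and [KS]; the new part is the converse. An analog of (iv) for $n$ polytopes appears under the name *indecomposable* in [DD].

## §6. Special Polynomials

We now ask whether (7) can be omitted from Theorem 4.1. It can when the tight sets are small.

**Theorem 6.1.** *Suppose that the family is essential and that every tight set has at most two elements. Then $\dim(S/I)_\rho=c$ for every admissible $f$. In particular, this holds for all essential families when $n\le3$.*

**Proof.** By (8), it suffices to show that $H^k(\mathcal K(\mathcal A_0))=0$ for $k>0$. Every $J\in\mathcal A_0$ has $d(J)\le1$, so $H^k(\mathcal K_J)=0$ for $k\ge2$ by Lemma 2.1. By Lemma 3.2, it remains to prove that $H^1(\mathcal K_T)=0$ for each tight $T$. This follows from Lemma 2.1 if $|T|\le1$.

Let $T=\{i,j\}$, and compute on the surface $Y=X_T$, as in Proposition 2.3. Since $H^1(Y,\mathcal O_Y)=H^2(Y,\mathcal O_Y)=0$, the group $H^1(\mathcal K_T)$ is the cokernel of

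$$H^2(Y,\mathcal O_Y(-\alpha_i-\alpha_j))\longrightarrow H^2(Y,\mathcal O_Y(-\alpha_i))\oplus H^2(Y,\mathcal O_Y(-\alpha_j)).$$

Suppose that it is nonzero. By Serre duality, there are sections $h_i$ of $\omega_Y(\alpha_i)$ and $h_j$ of $\omega_Y(\alpha_j)$, not both zero, with $f_jh_i=f_ih_j$. Since $f_i$ and $f_j$ are nonzero,

$$\eta=h_i/f_i=h_j/f_j$$

is a nonzero rational $2$-form on $Y$. Both $f_i$ and $f_j$ vanish on its polar divisor $G$.

Let $D$ be the toric boundary of $Y$. Since $\operatorname{div}(\eta)\sim-D$, the divisor $G$ is linearly equivalent to $D$ plus an effective divisor. Let $A$ be an effective torus-invariant divisor on $Y$ of class $\alpha_i$. A toric surface is $\mathbf Q$-factorial, so we can choose $m>0$ with $mG$ Cartier and $mD\ge A$. Then $mG\sim A+G'$, where $G'$ is an effective Cartier divisor. Because the $\alpha_l$ are nef and the family is essential,

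$$\pi^*(mG)\cdot\prod_{l\notin T}\alpha_l\ \ge\ \alpha_i\cdot\prod_{l\notin T}\alpha_l=\operatorname{MV}(E-\{j\})>0.$$

So the $f_l$, $l\notin T$, have a common zero on the support of $\pi^*(mG)$. There $f_i$ and $f_j$ also vanish, which contradicts admissibility. ∎

A tight set with three elements is enough to make the conclusion fail.

**Theorem 6.2.** *For every $n\ge4$ and $s\ge2$, there is an essential family with $c=2$ such that $\dim(S/I)_\rho=s+1$ on a nonempty set of admissible sequences of codimension two in $\mathcal P$.*

**Proof.** Let $M=\mathbf Z^n$, with torus coordinates $t_1,\dots,t_n$. Set

$$\Delta_1=[0,e_1],\qquad\Delta_2=[0,e_2],\qquad\Delta_3=\operatorname{conv}(2se_1,\ 2se_2,\ 2se_1+2se_2,\ 2e_3),$$

and let $\Delta_0,\Delta_4,\dots,\Delta_n$ all equal $\operatorname{conv}(0,e_1,\dots,e_n)$. (It is convenient here not to translate $\Delta_3$.) Let $X$ be the toric variety of $\Delta_E$. The family is essential, and the thin sets are the subsets of the tight set $T=\{1,2,3\}$. Thus $\mathcal K(\mathcal A_0)=\mathcal K_T$. Also $c=\operatorname{MV}(T)=2$, the width of $\Delta_3$ in the third coordinate.

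The conditions $f_1\in\mathbf Ct_1$ and $f_2\in\mathbf Ct_2$ define a linear subspace $\Lambda\subset\mathcal P$ of codimension two. We claim that

$$f=(1,\ t_1,\ t_2,\ t_3^2,\ t_4,\dots,t_n)\in\Lambda$$

is admissible. Let $v$ lie in the relative interior of a cone of the fan. A monomial $t^a\in S_{\alpha_j}$ is nonzero on the corresponding orbit exactly when $a$ minimizes $v$ on $\Delta_j$. If $f_1,f_2,f_3$ vanish on the orbit, then $v_1>0$, $v_2>0$ and $v_3>s\min(v_1,v_2)>0$. The minimum of $v$ on the standard simplex is then attained at one of $0,e_4,\dots,e_n$. So one of $f_0,f_4,\dots,f_n$ is nonzero on the orbit. This proves the claim, and the admissible sequences form a dense open subset of $\Lambda$.

Let $f\in\Lambda$ be any admissible sequence. We compute $H^0(\mathcal K_T)$ on the threefold $X_T$. The polytopes $\Delta_1$, $\Delta_2$ and $\Delta_1+\Delta_2$ have $l^*=0$. So the only possibly nonzero terms of the hypercohomology spectral sequence are $H^0(\mathcal O)=\mathbf C$ and the groups $H^3(\mathcal O(-\alpha_J))$ with $3\in J$. No differential connects these two rows. By Proposition 2.2 and Serre duality,

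$$\dim(S/I)_\rho=1+\dim\frac{V_{123}}{t_1V_{23}+t_2V_{13}},$$

where $V_J$ is spanned by the monomials in the interior of $\Delta_J\subset\mathbf R^3$.

All these monomials have the form $t_1^at_2^bt_3$. The slice of $\Delta_3$ at height one is the triangle $a\le s$, $b\le s$, $a+b\ge s$. Adding the unit square or a unit segment, we find the following exponents:

$$\begin{aligned}V_{123}&:\quad a\le s,\quad b\le s,\quad a+b\ge s+1,\\ V_{23}&:\quad a\le s-1,\quad b\le s,\quad a+b\ge s+1,\\ V_{13}&:\quad a\le s,\quad b\le s-1,\quad a+b\ge s+1.\end{aligned}$$

Thus $t_1V_{23}$ and $t_2V_{13}$ both equal the part of $V_{123}$ where $a+b\ge s+2$. The quotient has as basis the $s$ monomials with $a+b=s+1$, and the theorem follows. ∎

So the codimension in Theorem 4.1(iii) is best possible. Note also the contrast with Theorem 5.1: for an essential family, $c=1$ forces $\dim(S/I)_\rho=1$ for all admissible $f$, whereas $c=2$ gives no upper bound.

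The dimension can jump even on a product of projective spaces. On $\mathbf P^1\times\mathbf P^1\times\mathbf P^2$, with coordinates $(y;w;z)$, take

$$f=(y_0w_0,\ w_1,\ y_1z_0^3,\ y_1z_1^3,\ y_1z_2^3).$$

The maximal tight sets are $\{0,1\}$ and $\{2,3,4\}$, with mixed volumes $1$ and $27$, so $c=27$ by (9). But $\rho=(2,0,6)$, and counting monomials gives $\dim(S/I)_\rho=84-54=30$.

We can now return to Theorem 2.7 of [CD], the formula stated there without proof. It concerns admissible $f$ in an essential family with $n\ge3$ and all $\dim\Delta_j\in\{1,n-1,n\}$. Its extra hypothesis implies that $Z_T$ is finite for each tight $T$ containing a polytope of dimension $n-1$. Such a polytope lies in at most one tight set, so every other $J\in\mathcal J$ consists of segments. For these $J$, the set $Z_J$ is finite because $X_J\to(\mathbf P^1)^{|J|}$ is finite and no $f_j$ is zero. Thus Theorem 4.1 applies, and grouping the terms of (3) by the span of $\Delta_J$ gives the formula of [CD]. The extra hypothesis is described there as probably unnecessary. Theorem 6.2 with $n=4$, where the dimensions are $4,1,1,3,4$, shows that it cannot be dropped.

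Finally, nefness cannot be dropped from our results. Let $X$ be the blowup of $\mathbf P^2$ at a point. Then $S=\mathbf C[x,y,z,w]$, with degrees $(1,0),(1,0),(0,1),(1,1)$, and the irrelevant ideal is $B=\langle xz,xw,yz,yw\rangle$. The sequence

$$f=(xz^2,\ xw+y^2z,\ yw)$$

is admissible, and all three degrees have two-dimensional polytopes, but the first is not nef. Here $\rho=(2,2)$, $\dim S_\rho=6$, and $I_\rho$ has basis $xf_0,yf_0,zf_1,zf_2$. Hence $\dim(S/I)_\rho=2$. All three polynomials lie in $B$. So the condition $f_j\in B$, which gives an element of residue $\pm1$ by [CCD, Remark 2.12(ii)], does not make the residue an isomorphism.

Theorems 5.1 and 6.1 give two classes of essential families for which $\dim(S/I)_\rho$ is the same for all admissible $f$. We have not classified all families with this property.

## References

Statement numbers in [CCD], [CD], [KS] and [N] refer to the arXiv versions.

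[BB] V. Batyrev and L. Borisov, *On Calabi–Yau complete intersections in toric varieties*, in *Higher-Dimensional Complex Varieties (Trento, 1994)*, de Gruyter, Berlin, 1996, 39–65.

[CCD] E. Cattani, D. Cox and A. Dickenstein, *Residues in toric varieties*, Compositio Math. **108** (1997), 35–76.

[C] D. Cox, *Toric residues*, Ark. Mat. **34** (1996), 73–96.

[CD] D. Cox and A. Dickenstein, *Codimension theorems for complete toric varieties*, Proc. Amer. Math. Soc. **133** (2005), 3153–3162.

[CLS] D. Cox, J. Little and H. Schenck, *Toric Varieties*, AMS, Providence, 2011.

[DD] C. D'Andrea and A. Dickenstein, *Toric Euler–Jacobi vanishing theorem and zeros at infinity*, arXiv:2601.13977.

[DDS] C. D'Andrea, A. Dickenstein and I. Soprunov, *An algorithmic approach to codimension theorems for complete toric varieties*, talk, Madison, July 11, 2025.

[EG] A. Esterov and G. Gusev, *Systems of equations with a single solution*, J. Symbolic Comput. **68** (2015), 116–130.

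[KS] A. Khetan and I. Soprounov, *Combinatorial construction of toric residues*, Ann. Inst. Fourier **55** (2005), 511–548.

[K1] A. Khovanskii, *Newton polyhedra and the genus of complete intersections*, Funct. Anal. Appl. **12** (1978), 38–46.

[K2] A. Khovanskii, *Newton polytopes and irreducible components of complete intersections*, Izv. Math. **80** (2016), 263–284.

[N] B. Nill, *The mixed degree of families of lattice polytopes*, Ann. Comb. **24** (2020), 203–216.

[St] B. Sturmfels, *On the Newton polytope of the resultant*, J. Algebraic Combin. **3** (1994), 207–236.
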